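# A short proof of the Kwaśniewski–Szymański pure infiniteness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśniewski and Szymański characterised pure infiniteness of the reduced C\*-algebra of an exact, residually aperiodic Fell bundle. They assumed that the unit fibre has either the ideal property or finitely many invariant ideals, and treated the two cases by different arguments. We give one elementary argument for both, based on three short lemmas that are proved in full. It needs no prior description of the ideal lattice, no induction on the number of ideals, and no permanence theorem. It also identifies a single weaker hypothesis, which is necessary for the conclusion.

## 1. The theorem

Let $\mathcal B=\{B_t\}_{t\in G}$ be a Fell bundle over a discrete group. Put $A=B_e$ and $B=C_r^*(\mathcal B)$. Ideals are closed and two-sided, and $\langle S\rangle$ is the ideal of $B$ generated by $S$. We use the definitions of [KS].

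- $\mathcal B$ is *aperiodic* if $\inf\{\|dxd\|: d\in D^+,\ \|d\|=1\}=0$ for every $x\in B_t$ with $t\ne e$ and every nonzero hereditary subalgebra $D\subseteq A$. It is *residually aperiodic* if $\mathcal B/\mathcal J$ is aperiodic for every ideal $\mathcal J=\{J_t\}$ of $\mathcal B$.
- $\mathcal B$ is *exact* if, for every such $\mathcal J$, the kernel of the canonical surjection $B\to C_r^*(\mathcal B/\mathcal J)$ is the closed span of the spaces $J_t$.
- An ideal $I$ of $A$ is *invariant* if $B_tIB_{t^{-1}}\subseteq I$ for all $t$.
- Write $\precsim$ for Cuntz comparison. A positive element $b$ is *infinite* if $b\oplus c\precsim b$ for some positive $c\neq0$. It is *properly infinite* if $b\ne0$ and $b\oplus b\precsim b$.
- A C\*-algebra is *purely infinite* if all its nonzero positive elements are properly infinite. It has the *ideal property* if every ideal is generated by its projections.

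**Theorem A** ([KS, Theorem 4.10]). *Let $\mathcal B$ be exact and residually aperiodic. Suppose that $A$ has the ideal property or has only finitely many invariant ideals. Then the following are equivalent.*

- *(i) Every nonzero element of $A^+$ is properly infinite in $B$.*
- *(ii) $B$ is purely infinite.*
- *(iii) $B$ is purely infinite and has the ideal property.*
- *(iv) Every nonzero hereditary subalgebra of every quotient of $B$ contains an infinite projection.*

*If $A$ has real rank zero, these are also equivalent to:*

- *(i′) Every nonzero projection in $A$ is properly infinite in $B$.*

We prove slightly more. Call $h\in B^+$ *tight* if $uh=h$ for some positive contraction $u\in\langle h\rangle$. For example, projections are tight. Consider the condition

> **(T)** For every $a\in A^+$, the ideal $\langle a\rangle$ is generated by tight elements of $A^+$.

**Theorem B.** *Let $\mathcal B$ be exact and residually aperiodic. Each of the two hypotheses on $A$ in Theorem A implies (T), and under (T) conditions (i)–(iv) are equivalent. Conversely, (iii) implies (T). Thus (iii) holds if and only if both (i) and (T) hold.*

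Section 5 deduces the dynamical form of the criterion, [KS, Theorem 5.13]. No separability or unitality is assumed anywhere.

### Previous proofs

Theorem A extends results of Rørdam–Sierakowski [RS], Giordano–Sierakowski [GS] and Kwaśniewski [Kw]. The proof in [KS] runs as follows.

1. It identifies the ideal lattice of $B$, using a characterisation of the intersection property and a theorem of Abadie–Abadie [AA].
2. It finds elements of $A$ below elements of $B$, using [MS, Lemma 5.2] and the proof of [RS, Lemma 3.2].
3. If $A$ has the ideal property, it proves (iv) and appeals to [KR, Proposition 4.7] and [PR, Proposition 2.11].
4. If $A$ has finitely many invariant ideals, it inducts on their number. This needs permanence of exactness under ideals and quotients, and the theorem that extensions of purely infinite algebras are purely infinite [KR, Theorem 4.19]. The ideal property is obtained afterwards from [PR, Proposition 2.7].
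5. It treats (i′) by a further lemma, [Kw, Lemma 2.44].

Kwaśniewski and Meyer extended the criterion to C\*-inclusions in [KM1, Section 5] and [KM2, Theorem 2.37], building on the arguments of [Kw] and [KS]. These versions, and the groupoid version in [KMP], keep the alternative between enough projections in $A$ and finitely many ideals. I know of no proof that treats the two cases together. The recent comparison theorems for notions of pure infiniteness [O] start from a hypothesis on all positive elements of $B$, and are not used here.

### What is new

The main simplification is to construct projections before proving pure infiniteness. A single tight, properly infinite element is already Cuntz equivalent to a projection, with no assumption on the ambient algebra (Lemma 3). Both hypotheses of Theorem A supply tight elements at once. This removes step 4 entirely.

Steps 1 and 5 and the appeal to [PR, Proposition 2.11] also become unnecessary. Step 2 reduces to an operator inequality $QbQ\ge Q$ (Lemma 1). The only remaining ingredient is a short absorption lemma (Lemma 2). To my knowledge, Theorem B is also new.

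The devices inside the lemmas are classical:

- Lemma 1 uses Kishimoto's successive compressions [Ki], organised as in [KM1] around a closed subspace.
- Lemma 2 is due to Kirchberg and Rørdam [KR, Section 3]. We include its proof so that no work is hidden in a citation.
- Lemma 3 is an approximate form of the Blackadar–Cuntz scaling construction [BC]. Pasnicu and Rørdam applied that construction inside purely infinite algebras in [PR, Proposition 2.7].

## 2. Standard facts

About Fell bundles we use only that $\sum_tB_t$ is dense in $B$, and that there is a faithful conditional expectation $E\colon B\to A$ vanishing on $B_t$ for $t\ne e$ [E]. About real rank zero we use only that every hereditary subalgebra has an approximate unit of projections [BP]. In particular, real rank zero implies the ideal property.

Let $C$ be a C\*-algebra, and let $1$ be the unit of its unitisation. For positive matrices $a,b$ over $C$, the relation $a\precsim b$ means that $a$ is a norm limit of matrices $r^*br$, with $r$ rectangular over $C$. We freely use the following elementary rules [KR, Section 2].

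- The relation $\precsim$ is a preorder. It is preserved by direct sums, by \*-homomorphisms, and by norm limits on the left.
- We have $a\precsim a^2$ and $a+b\precsim a\oplus b$, and $a\le b$ implies $a\precsim b$.
- If $a,b\in C^+$ and $a\precsim b$, then $a$ lies in every ideal containing $b$.

We also need two immediate consequences of the definition. Let $b\in C^+$.

**(F1)** If $w$ is a row with entries in $\overline{bC}$, then $w^*w\precsim b$. Indeed, $w$ is a limit of rows $b^{1/2}r$.

**(F2)** A projection $p\precsim b$ is Murray–von Neumann equivalent to a projection in $\overline{bCb}$. Indeed, choose $w=b^{1/2}rp$ with $\|w^*w-p\|<1$. Then $w(w^*w)^{-1/2}$, with the inverse taken in the corner of $p$, is the required partial isometry.

Applied to $q\oplus q\precsim q$, (F2) shows that a properly infinite projection $q$ is infinite in the usual sense: it is equivalent to a proper subprojection of itself.

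## 3. Three lemmas

**Lemma 1.** *Let $\mathcal B$ be exact and residually aperiodic, let $\pi\colon B\to B/J$ be a quotient map, and let $b\in B^+\setminus J$. Then there is $a\in A^+\setminus J$ with $\pi(a)\precsim\pi(b)$.*

*Proof.* First let $J=0$. In this case we use only aperiodicity. Represent $B$ faithfully on a Hilbert space, and let $\mathcal P$ be the set of range projections of nonzero elements of $A^+$. Call $x\in B$ *negligible* if for all $P\in\mathcal P$ and $\varepsilon>0$ there is $Q\in\mathcal P$ with $Q\le P$ and $\|QxQ\|<\varepsilon$. Shrinking $Q$ cannot increase $\|QxQ\|$, so the negligible elements form a closed linear subspace.

Every $x\in B_t$ with $t\neq e$ is negligible. To see this, let $P$ be the range projection of $c\in A^+$, and choose a positive $d\in\overline{cAc}$ of norm one with $\|dxd\|<\varepsilon/4$. Let $Q\le P$ be the range projection of $(d-\frac12)_+$. Then $Q=gd=dg$ for a Borel function $g$ of $d$ with $\|g\|\le2$, so $\|QxQ\|<\varepsilon$. It follows that $b-E(b)$ is negligible.

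Since $E$ is faithful, we may scale $b$ so that $\|E(b)\|>2$. Let $P$ be the range projection of $(E(b)-2)_+$, and choose $Q\le P$ in $\mathcal P$ with $\|Q(b-E(b))Q\|<1$. Since $QE(b)Q\ge2Q$, we get
$$QbQ\ge Q.$$
If $Q$ is the range projection of $a\in A^+$, then $a\ne0$ and $a\le a^{1/2}ba^{1/2}$. Hence $a\precsim b$.

For general $J$, the spaces $J_t=J\cap B_t$ form an ideal $\mathcal J$ of $\mathcal B$. By exactness, the kernel of $\kappa\colon B\to C^*_r(\mathcal B/\mathcal J)$ lies in $J$. So $\pi$ factors through $\kappa$, and $\kappa(b)\ne0$. The first case, applied to the aperiodic bundle $\mathcal B/\mathcal J$, gives $a\in A^+\setminus J_e$ with $\kappa(a)\precsim\kappa(b)$. Then $a\notin J$ and $\pi(a)\precsim\pi(b)$. ∎

In the next two lemmas, $B$ may be any C\*-algebra.

**Lemma 2.** *Let $b\in B^+$ be nonzero.*

*(a) If $b$ is properly infinite, then $c\precsim b$ for every positive matrix $c$ over $\langle b\rangle$.*

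*(b) If the image of $b$ in every quotient of $B$ is zero or infinite, then $b$ is properly infinite.*

*Proof.* Say that $b$ *absorbs* $c$ if $b\oplus c\precsim b$. Let $J$ be the ideal generated by the elements of $B^+$ that $b$ absorbs.

We claim that $b$ absorbs every positive matrix $c$ over $J$. The matrix $c^{1/2}$ is a limit of products $z=yD^{1/2}x$, where $D$ is a finite direct sum of absorbed elements and $x,y$ are rectangular matrices over $B$. Since $z^*z\le\|y\|^2x^*Dx$, we have $b\oplus z^*z\precsim b\oplus D\precsim b$. Passing to the limit proves the claim. Part (a) follows, because there $b\in J$.

For (b), let $\pi\colon B\to B/J$ be the quotient map. Suppose that $\pi(b)$ absorbs $\pi(c)$, where $c\in B^+$, and put $m=b\oplus c$. Given $\varepsilon>0$, choose a row $r$ over $B$ with $\|\pi(m-r^*br)\|<\varepsilon$. Then $y=(m-r^*br-\varepsilon)_+$ is a positive matrix over $J$, and
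$$m-\varepsilon\le r^*br+y.$$
Multiplying on both sides by $(m-\varepsilon)_+^{1/2}$ gives
$$(m-\varepsilon)_+^2\precsim r^*br+y\precsim b\oplus y\precsim b.$$
Letting $\varepsilon\to0$, we get $m\precsim m^2\precsim b$, so $c\in J$. Thus $\pi(b)$ is not infinite, and the hypothesis forces $b\in J$. By the claim, $b$ absorbs $b$. ∎

**Lemma 3.** *A tight, properly infinite element $h\in B^+$ is Cuntz equivalent to a projection in $B$.*

*Proof.* Let $u\in\langle h\rangle$ be a positive contraction with $uh=h$. By Lemma 2(a), $u\oplus u\precsim h$. So there are $x,y\in h^{1/2}B$ with
$$\|x^*x-u\|<\tfrac13,\qquad\|y^*y-u\|<\tfrac13,\qquad\|x^*y\|<\tfrac13.$$
Put $v=x+(1-u)^{1/2}$. Since $(1-u)^{1/2}h^{1/2}=0$, we have
$$v^*v=1+x^*x-u\ge\tfrac23,\qquad v^*y=x^*y.$$
Hence $p=1-v(v^*v)^{-1}v^*$ is a projection. It lies in $\langle h\rangle$ because $v-1$ does, so $p\precsim h$ by Lemma 2(a). On the other hand,
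$$y^*py=y^*y-(y^*x)(v^*v)^{-1}(x^*y)\ \ge\ u-\tfrac13-\tfrac32\cdot\tfrac19\ =\ u-\tfrac12.$$
Therefore $h^{1/2}y^*pyh^{1/2}\ge\frac12h$, and so $h\precsim p$. ∎

## 4. Proof of Theorems A and B

**Both hypotheses imply (T).** If $A$ has the ideal property, then $\langle a\rangle$ is generated by the projections of $\overline{AaA}$, and these are tight.

For the other case, observe that for $a\in A^+$ and $\varepsilon>0$,
$$a\in\langle(a-\varepsilon)_+\rangle\quad\Longrightarrow\quad(a-\varepsilon)_+\text{ is tight and generates }\langle a\rangle.\tag{1}$$
Indeed, take $u=f(a)$ with $f(s)=\min(s/\varepsilon,1)$. The invariant ideals $A\cap\langle(a-\varepsilon)_+\rangle$ increase as $\varepsilon$ decreases. If there are only finitely many, they are eventually constant. They then contain every $(a-\delta)_+$, and hence $a$. So (1) applies.

The equivalences all pass through the following statement.

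> **(P)** For every quotient map $\pi\colon B\to B/J$ and every $b\in B^+\setminus J$, there is a properly infinite projection $p\in B\setminus J$ with $\pi(p)\precsim\pi(b)$.

**(i) and (T) imply (P).** Take $a$ from Lemma 1. Since $a\notin J$, condition (T) gives a tight $h\in A^+\cap\langle a\rangle$ outside $J$. Both $a$ and $h$ are properly infinite by (i). Lemma 3 gives a projection $p$ Cuntz equivalent to $h$, so $p$ is properly infinite and $p\notin J$. By Lemma 2(a), $p\precsim h\precsim a$. Hence $\pi(p)\precsim\pi(b)$.

**(P) implies the ideal property.** Let $K$ be an ideal of $B$, and let $J\subseteq K$ be the ideal generated by the projections of $K$. Suppose that $b\in K^+\setminus J$, and take $p$ from (P). Then $\pi(p)\in\pi(K)$, so $p\in K$. This gives $p\in J$, a contradiction.

**(P) implies (iv).** Let $D\subseteq B/J$ be a nonzero hereditary subalgebra. Choose $b\in B^+$ with $0\ne\pi(b)\in D$, and take $p$ from (P). The projection $\pi(p)$ is properly infinite, hence infinite. By (F2) it is equivalent to a projection in $D$.

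**(iv) implies (ii).** By Lemma 2(b), it suffices to show that every nonzero positive element $b$ of a quotient $C$ of $B$ is infinite. By (iv), $\overline{bCb}$ contains a partial isometry $s$ with $ss^*\lneq s^*s$. Then $v=s+1-s^*s$ is an isometry, and $q=1-vv^*=s^*s-ss^*$ is nonzero. The row $w=(vb^{1/2},\ q)$ has entries in $\overline{bC}$, and $w^*w=b\oplus q$. So $b\oplus q\precsim b$ by (F1).

Under (T) we now have
$$\text{(i)}\Rightarrow\text{(P)}\Rightarrow\text{(iv)}\Rightarrow\text{(ii)}\Rightarrow\text{(i)},$$
where the last implication is trivial. Since (P) also gives the ideal property, these conditions are equivalent to (iii).

**Real rank zero.** Clearly (i) implies (i′). Conversely, assume (i′). Given $J$ and $b$ as in (P), take $a$ from Lemma 1. The algebra $\overline{aAa}$ has an approximate unit of projections, so it contains a projection $p\notin J$. This projection is properly infinite by (i′), and $p\precsim a$ by (F1). Thus (P) holds, and hence so does (i).

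This completes the proof of Theorem A. ∎

**(iii) implies (T).** This is the remaining assertion of Theorem B.

First, every ideal $K$ of $B$ equals $J=\langle K\cap A\rangle$. Otherwise Lemma 1, applied to some $b\in K^+\setminus J$, gives $a\in A^+\setminus J$ with $\pi(a)\in\pi(K)$. Then $a\in K\cap A\subseteq J$, a contradiction.

Now let $p\in B$ be a projection. The ideals $\langle a\rangle$ with $a\in A^+\cap\langle p\rangle$ are upward directed, and we have just shown that their union is dense in $\langle p\rangle$. A projection at distance less than $1$ from an ideal belongs to that ideal. Hence $\langle p\rangle=\langle a\rangle$ for some $a\in A^+$. For the same reason, $\langle p\rangle=\langle(a-\varepsilon)_+\rangle$ for some $\varepsilon>0$. By (1), $\langle p\rangle$ is generated by a tight element of $A^+$. So the ideal property of $B$ implies (T). ∎

## 5. The dynamical criterion

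Following [KS, Definition 5.1], a nonzero $a\in A^+$ is *$\mathcal B$-infinite* if there is a nonzero $c\in A^+$ with the following property. For every $\varepsilon>0$ there are $t_i\in G$ and $a_i\in\overline{aB_{t_i}}$, for $1\le i\le n+m$, such that
$$\Big\|a-\sum_{i\le n}a_i^*a_i\Big\|<\varepsilon,\qquad\Big\|c-\sum_{i>n}a_i^*a_i\Big\|<\varepsilon,\qquad\|a_i^*a_j\|<\frac{\varepsilon}{\max(n^2,m^2)}\quad(i\ne j).$$
The element $a$ is *residually $\mathcal B$-infinite* if, for every ideal $\mathcal J$ of $\mathcal B$, its image in $A/J_e$ is zero or $\mathcal B/\mathcal J$-infinite.

**Corollary.** *Let $\mathcal B$ be exact and residually aperiodic. Suppose that one of the following holds.*

1. *Condition (T) holds, and every nonzero element of $A^+$ is Cuntz equivalent to a residually $\mathcal B$-infinite element.*
2. *$A$ has real rank zero, and every nonzero projection in $A$ is Cuntz equivalent to a residually $\mathcal B$-infinite element.*

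*Then $B$ is purely infinite and has the ideal property.*

This contains all three cases of [KS, Theorem 5.13].

*Proof.* Cuntz equivalence preserves proper infiniteness. By Theorems A and B, it therefore suffices to show that a residually $\mathcal B$-infinite element $a$ is properly infinite in $B$.

Let $\pi\colon B\to C=B/J$ be a quotient map with $\pi(a)\neq0$, and put $J_t=J\cap B_t$. The induced maps $B_t/J_t\to C$ are injective and contractive, and they preserve products and adjoints. Apply the definition to $a+J_e$ in the quotient bundle, and regard the resulting elements $c\ne0$ and $a_i$ as elements of $C$. The row
$$w=\Big(\sum_{i\le n}a_i,\ \sum_{i>n}a_i\Big)$$
has entries in $\overline{\pi(a)C}$. Each entry of $w^*w-(\pi(a)\oplus c)$ has norm at most $2\varepsilon$, and $c$ does not depend on $\varepsilon$. So (F1) gives $\pi(a)\oplus c\precsim\pi(a)$. By Lemma 2(b), $a$ is properly infinite. ∎

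## 6. Remarks

**General inclusions.** The bundle enters Section 4 only through Lemma 1 and the invariance of the ideals $J\cap A$. The proof therefore applies to any inclusion $A\subseteq B$ satisfying the conclusion of Lemma 1, with the ideals $J\cap A$ in place of the invariant ideals. In the terminology of [KM1, KM2], these are the inclusions in which $A^+$ residually supports $B$.

**Condition (T) is strictly weaker than the original hypotheses.** Let $\mathbb Q$ act on $\mathbb R\times\mathbb N$ by translation in the first coordinate. The group is amenable and the action is free, so the associated bundle is exact and residually aperiodic. The algebra $A=C_0(\mathbb R\times\mathbb N)$ has no nonzero projections and infinitely many invariant ideals. However, the action on each line is minimal, so every compactly supported element of $A^+$ is tight. Hence (T) holds.
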